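\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bQ}{\overline{\Q}}
\newcommand{\bF}{\overline{\F}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A trace count and Artin representations of $GL_n$]
{A trace count in finite linear groups and its application to
Artin representations of $GL_n$}
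\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Yamauchi attached an Artin representation to any cuspidal representation of $GL_n(\A_\Q)$ satisfying five assumptions. Their proof rests on the Larsen--Pink theorem and on the structure of finite groups of Lie type. We give a short proof in which all of this group theory is replaced by one paragraph of linear algebra, a density version of Burnside's trace argument. Since only traces are used, their fifth assumption, which they deduced from the conjectural functoriality of exterior powers, can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Kim and Yamauchi \cite{KY}. That theorem is a conditional extension to $GL_n$ of the construction by which Deligne and Serre \cite{DS} attached Artin representations to modular forms of weight one. The case of $GSp_4$ had been treated in \cite{KY0}.

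To state it, we regard $\bQ$ as a subfield of $\C$, put $G_\Q=\Gal(\bQ/\Q)$, and write $c\in G_\Q$ for complex conjugation. Cuspidal representations are understood to be unitary. Fix a cuspidal representation $\pi$ of $GL_n(\A_\Q)$ of conductor $N$. For $p\nmid N$, its Satake parameters $\alpha_1(p),\dots,\alpha_n(p)$ define the Hecke polynomial
$$H_p(T)=\prod_{i=1}^n(1-\alpha_i(p)T)=1+\sum_{m=1}^n(-1)^ma_m(p)T^m.$$
Write $\Q_\pi$ for the field generated by all the $a_m(p)$, and $K$ for its Galois closure. The assumptions of \cite{KY} are these.
\begin{enumerate}
\item (Hecke field) $\Q_\pi$, and hence $K$, is a number field.
\item (Integrality) For some integer $M>0$, all the $a_m(p)$ lie in $M^{-1}\mathcal O_K$.
\item (Galois conjugates) For every $\sigma\in\Gal(K/\Q)$, there is a cuspidal representation ${}^\sigma\pi$ of $GL_n(\A_\Q)$, of conductor $N_\sigma$, whose Hecke polynomial at each $p\nmid NN_\sigma$ is $\sigma(H_p)$.
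\item (Mod $\ell$ representations) For almost all primes $\ell$ and every place $\lambda\mid\ell$ of $\Q_\pi$, there is a continuous semisimple representation $G_\Q\lra GL_n(\bF_\lambda)$, unramified outside $N\ell$, in which $\det(I_n-\Frob_pT)$ is the reduction of $H_p(T)$ modulo $\lambda$ for all $p\nmid N\ell$.
\item (Mean square estimates) For every $\sigma\in\Gal(K/\Q)$ and $1\le m\le n$,
$$\sum_{p\nmid N}\frac{|\sigma(a_m(p))|^2}{p^s}\le\binom nm^2\log\frac1{s-1}+O(1)\qquad(s\to1^+).$$
\end{enumerate}
(In \cite{KY} the last sum omits the primes dividing $N_\sigma$, which changes it by $O(1)$.)

For characters $\chi_1,\dots,\chi_n$ of $\R^\times$, let $\pi(\chi_1,\dots,\chi_n)$ be the representation of $GL_n(\R)$ obtained from them by normalized induction from the Borel subgroup.

\begin{thm}[Main Theorem]\label{main}
Suppose that $\pi$ satisfies Assumptions (1), (2) and (4), together with either Assumption (3) or the case $m=1$ of Assumption (5). Then there is an Artin representation $\rho_\pi:G_\Q\lra GL_n(\C)$, unramified outside $N$, with
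$$\det(I_n-\rho_\pi(\Frob_p)T)=H_p(T)\qquad\text{for all }p\nmid N.$$
The matrix $\rho_\pi(c)$ is conjugate to $\diag(\epsilon_1,\dots,\epsilon_n)$ with $\epsilon_i=\pm1$, and $\pi_\infty\simeq\pi(\epsilon_1',\dots,\epsilon_n')$, where $\epsilon_i'$ is $1$ or $\sgn$ according as $\epsilon_i$ is $1$ or $-1$.
\end{thm}

Theorem 1.1 of \cite{KY} draws the same conclusion from all five assumptions. In the appendix of that paper, (5) is derived from the conjectural functoriality of the exterior powers. We shall see that it already follows from (1)--(4).

The main difficulty in the Deligne--Serre method is to bound the image of the mod $\ell$ representation independently of $\ell$. In \cite[Proposition 7.2]{DS} and in \cite{KY0}, the bound is obtained by going through lists of subgroups of $GL_2$ and $GSp_4$ over finite fields. For $GL_n$, Section 4 of \cite{KY} combines the theorem of Larsen and Pink \cite{LP} with theorems of Jordan, Suprunenko, Guralnick and Steinberg, in order to count the elements with a given characteristic polynomial.

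We need no information on the structure of the image. A classical argument of Burnside \cite{Bu} (see \cite[\S9]{Lam}) shows that an absolutely irreducible subgroup of $GL_n$ with only $r$ traces has at most $r^{n^2}$ elements, because an element $g$ is determined by the traces of $n^2$ translates $gg_i$. Our observation is that translation preserves the size of a subset of a finite group, so that the argument tolerates an exceptional set of density less than $1/n^2$. We are not aware of an earlier use of this in the Deligne--Serre method. It works directly over $\bF_\ell$, so there is no need to choose split primes or to descend to $\F_\ell$. It also requires control of $a_1(p)$ alone.

The remaining steps are adaptations of known arguments, which we include in full. The mean square estimate and the passage to characteristic zero follow \cite[\S\S5, 8]{DS}, as does \cite{KY}. For the infinity type, \cite{KY} quotes Martin \cite[Proposition A.1]{Ma}. We argue directly by comparing functional equations, which is the method of \cite[Th\'eor\`eme 4.6]{DS} and \cite{Ma}.

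Section 2 treats the infinity type. In Section 3 we confine $a_1(p)$ to a finite set for most $p$. Section 4 contains the trace count, and Section 5 applies it to the mod $\ell$ representations. In Section 6 we lift these representations and finish the proof.

\section{The infinity type}

We recall two standard facts. Let $\rho$ be an $n$-dimensional Artin representation of $G_\Q$, and let $n_\pm$ be the multiplicity of $\pm1$ as an eigenvalue of $\rho(c)$. Put $\Gamma_\R(s)=\boldsymbol\pi^{-s/2}\Gamma(s/2)$, where $\boldsymbol\pi=3.14\ldots$.

\smallskip
(a) (See \cite{GJ}, \cite{J} and \cite[Chapter VII, \S12]{Ne}.) For $\tau=\pi$ or $\rho$, the product $\Lambda(s,\tau)=\prod_{v\le\infty}L(s,\tau_v)$ continues meromorphically to $\C$, and $\Lambda(s,\tau)/\Lambda(1-s,\tilde\tau)$ is entire and nowhere zero. The local factors have no zeros, and $L(s,\tau_p)^{-1}$ is a polynomial in $p^{-s}$. The factors of $\rho$ are holomorphic for $\Re s>0$, and
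$$L(s,\rho_\infty)=\Gamma_\R(s)^{n_+}\Gamma_\R(s+1)^{n_-}.$$

(b) (See \cite{JS}, \cite[\S3]{MS}, and \cite{Kn} for the real factors.) Being unitary and generic, $\pi_v$ is fully induced from blocks $\delta_j|\det|^{t_j}$, where $\delta_j$ is unitary square-integrable and $|\Re t_j|<\frac12$. In particular $L(s,\pi_v)=\prod_jL(s+t_j,\delta_j)$ is holomorphic for $\Re s\ge\frac12$. For $v=\infty$ there are two kinds of block, both with $|\Re t|<\frac12$:
\begin{itemize}
\item a character $\sgn^e|\cdot|^t$ with $e\in\{0,1\}$, whose factor is $\Gamma_\R(s+t+e)$;
\item a discrete series of $GL_2(\R)$ twisted by $|\det|^t$, whose factor is
$\Gamma_\R(s+t+\frac k2)\Gamma_\R(s+t+\frac k2+1)$ for an integer $k\ge1$.
\end{itemize}

\begin{prop}\label{infinity}
Suppose that $\rho$ is unramified outside $N$ and that $\det(I_n-\rho(\Frob_p)T)=H_p(T)$ for all $p\nmid N$. Then $\pi_\infty$ is fully induced from $n_+$ trivial characters and $n_-$ sign characters, taken in any order.
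\end{prop}

\begin{proof}
Put $Q_v(s)=L(s,\pi_v)/L(s,\rho_v)$. Then
$$Q(s):=\frac{\Lambda(s,\pi)}{\Lambda(s,\rho)}=Q_\infty(s)\prod_{p\mid N}Q_p(s)$$
has no zero or pole in $\Re s\ge\frac12$, by (a) and (b). The same holds for the pair $\tilde\pi,\tilde\rho$, which also satisfies the hypothesis. By the functional equations, $Q$ has no zero or pole in $\C$.

Suppose that some $Q_p$ has a zero or pole at $s_0$. Then it has one at every point $s_j=s_0+2\boldsymbol\pi ij/\log p$, $j\in\Z$. For a prime $q\ne p$, the numbers $q^{-s_j}$ are distinct, since $\log q/\log p$ is irrational. As $Q_q$ is a rational function of $q^{-s}$, only finitely many $s_j$ are zeros or poles of $Q_q$. The same is true of $Q_\infty$, whose zeros and poles have bounded imaginary parts. So $Q$ has a zero or pole at some $s_j$, a contradiction. Hence no $Q_p$ has a zero or pole, and therefore neither does $Q_\infty$.

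By (b) we may write $L(s,\pi_\infty)=\prod_{i=1}^n\Gamma_\R(s+\mu_i)$. The rational function
$$\frac{Q_\infty(s+2)}{Q_\infty(s)}=\frac{\prod_{i=1}^n(s+\mu_i)}{s^{n_+}(s+1)^{n_-}}$$
has no zero or pole, so $n_+$ of the $\mu_i$ equal $0$ and the other $n_-$ equal $1$. A $GL_2$ block cannot occur, because $\Re(t+\frac k2+1)>1$. For a block $\sgn^e|\cdot|^t$, the conditions $t+e\in\{0,1\}$ and $|\Re t|<\frac12$ give $t=0$. Thus there are $n_+$ trivial blocks and $n_-$ blocks $\sgn$. Their order does not matter, since the induced representation is irreducible.
\end{proof}

\section{The Rankin--Selberg estimate for traces}

The upper density of a set $S$ of primes is
$\limsup_{s\to1^+}\bigl(\sum_{p\in S}p^{-s}\bigr)/\log\frac1{s-1}$.
From now on, $\pi$ satisfies the hypotheses of Theorem \ref{main}.

\begin{prop}\label{density}
There is a finite set $X\subset M^{-1}\mathcal O_K$ such that the set $S=\{p\nmid N\mid a_1(p)\notin X\}$ has upper density at most $1/(2n^2)$.
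\end{prop}

\begin{proof}
For each $\sigma\in\Gal(K/\Q)$ we have
\begin{equation}\label{meansquare}
\sum_{p\nmid N}\frac{|\sigma(a_1(p))|^2}{p^s}\le n^2\log\frac1{s-1}+O(1)\qquad(s\to1^+).
\end{equation}
Indeed, this is the case $m=1$ of (5). If (3) is assumed instead, let $\beta_i(p)$ be the Satake parameters of $\tau={}^\sigma\pi$. By Jacquet and Shalika \cite{JS}, the partial Rankin--Selberg $L$-function of $\tau\times\tilde\tau$, namely
$$\exp\Bigl(\sum_{p\nmid NN_\sigma}\sum_{k\ge1}\frac{|\beta_1(p)^k+\dots+\beta_n(p)^k|^2}{kp^{ks}}\Bigr),$$
converges for $s>1$ and has a simple pole at $s=1$. Taking the logarithm and discarding the nonnegative terms with $k\ge2$ gives (\ref{meansquare}).

Put $r=[K:\Q]$ and $\|x\|^2=\sum_\sigma|\sigma(x)|^2$. The set
$$X=\{x\in M^{-1}\mathcal O_K\mid \|x\|^2\le2rn^4\}$$
is a bounded part of a lattice, so it is finite. Summing (\ref{meansquare}) over $\sigma$, we get
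$$2rn^4\sum_{p\in S}p^{-s}\le\sum_{p\nmid N}\frac{\|a_1(p)\|^2}{p^s}\le rn^2\log\frac1{s-1}+O(1),$$
as required.
\end{proof}

\section{A bound for finite linear groups with few traces}

A subgroup $G$ of $GL_n(k)$ is called semisimple if $k^n$ is a semisimple $G$-module.

\begin{thm}\label{count}
Let $k$ be a field of characteristic $\ell>n$, let $G$ be a finite semisimple subgroup of $GL_n(k)$, and let $Z\subset k$ be a nonempty finite set. If at most $\eta|G|$ elements of $G$ have trace outside $Z$, where $0\le\eta<1/n^2$, then
$$|G|\le\frac{|Z|^{n^2}}{1-n^2\eta}.$$
\end{thm}

\begin{proof}
Let $A\subset M_n(k)$ be the $k$-span of $G$. It is a semisimple algebra, since it has the faithful semisimple module $k^n$. Hence the right ideal
$$J=\{x\in A\mid\tr(xy)=0\text{ for all }y\in A\}$$
is generated by an idempotent $e$. The rank of $e$ is congruent to $\tr(e)=0$ modulo $\ell$, and $\ell>n$, so $e=0$ and $J=0$. Therefore, if $g_1,\dots,g_d\in G$ is a basis of $A$, the map
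$$G\lra k^d,\qquad g\longmapsto(\tr(gg_1),\dots,\tr(gg_d))$$
is injective. For each $i$, right multiplication by $g_i$ permutes $G$, so $\tr(gg_i)\notin Z$ for at most $\eta|G|$ elements $g$. Thus at least $(1-d\eta)|G|$ elements of $G$ are mapped into $Z^d$, and $(1-d\eta)|G|\le|Z|^d$. Since $d\le n^2$, the theorem follows.
\end{proof}

\begin{remark}
The threshold $1/n^2$ is sharp. Let $q\equiv1\pmod n$ be a power of $\ell$, and let $\zeta\in\F_q^\times$ have order $n$. The scalars $\F_q^\times$, the matrix $\diag(1,\zeta,\dots,\zeta^{n-1})$ and the cyclic shift of the coordinates generate a semisimple group of order $n^2(q-1)$. Only its $q-1$ scalars have trace outside $\{0\}$, and $q$ can be arbitrarily large.
\end{remark}

\section{Images of the mod $\ell$ representations}

Take $X$ and $S$ as in Proposition \ref{density}, and put $B=2|X|^{n^2}$. Let $P$ be the set of primes $\ell>\max\{n,B,MN\}$ which are not exceptions in Assumption (4). It contains almost all primes.

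For each $\ell\in P$, fix an embedding $\bQ\hookrightarrow\bQ_\ell$, and let $\lambda_\ell$ be the resulting place of $\bQ$, with residue field $\bF_\ell$. Assumption (4), at the place of $\Q_\pi$ below $\lambda_\ell$, gives a continuous semisimple representation $\brho_\ell:G_\Q\lra GL_n(\bF_\ell)$, unramified outside $N\ell$, such that
\begin{equation}\label{congruence}
\det(I_n-\brho_\ell(\Frob_p)T)=H_p(T)\bmod\lambda_\ell\qquad(p\nmid N\ell).
\end{equation}
By continuity, its image $G_\ell$ is finite.

\begin{prop}\label{bounded}
We have $|G_\ell|\le B$ for all $\ell\in P$.
\end{prop}

\begin{proof}
Let $Z$ be the reduction of $X$ modulo $\lambda_\ell$. The set $E=\{g\in G_\ell\mid\tr(g)\notin Z\}$ is stable under conjugation. By the Chebotarev density theorem, the primes $p\nmid N\ell$ with $\brho_\ell(\Frob_p)\in E$ have density $|E|/|G_\ell|$. By (\ref{congruence}), they all lie in $S$. Hence $|E|\le|G_\ell|/(2n^2)$, and Theorem \ref{count} gives $|G_\ell|\le2|Z|^{n^2}\le B$.
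\end{proof}

\section{Construction of the Artin representation}

\begin{proof}[Proof of Theorem \ref{main}]
A representation over $\bF_\ell$ of a finite group of order prime to $\ell$ is the reduction of a representation over the ring of integers of $\bQ_\ell$ \cite[\S15.5]{Se}. Like any representation of a finite group over $\bQ_\ell$, this lift can be realized over $\bQ$. For $\ell\in P$ this applies to $G_\ell$, because $|G_\ell|\le B<\ell$ by Proposition \ref{bounded}. We obtain Artin representations
$$\rho_\ell:G_\Q\lra G_\ell\lra GL_n(\bQ)\subset GL_n(\C),$$
unramified outside $N\ell$, such that
$$R_{p,\ell}(T):=\det(I_n-\rho_\ell(\Frob_p)T)\equiv H_p(T)\pmod{\lambda_\ell}\qquad(p\nmid N\ell).$$
Every $R_{p,\ell}$ lies in the finite set $Y$ of polynomials $\prod_{i=1}^n(1-\zeta_iT)$ in which each $\zeta_i$ is a root of unity of order at most $B$.

A nonzero algebraic number is a unit at $\lambda_\ell$ for almost all $\ell$. We use this twice. First, fix $p\nmid N$. Some $R\in Y$ equals $R_{p,\ell}$ for infinitely many $\ell$, and is then congruent to $H_p$ modulo infinitely many $\lambda_\ell$. Hence $H_p=R$. This shows that $H_p\in Y$ for all $p\nmid N$. Second, for almost all $\ell\in P$, reduction modulo $\lambda_\ell$ is injective on $Y$. For such $\ell$ we conclude that
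$$R_{p,\ell}=H_p\qquad\text{for all }p\nmid N\ell.$$

Choose two such primes $\ell\ne\ell'$. By the Chebotarev density theorem, $\rho_\ell$ and $\rho_{\ell'}$ have the same character, so they are isomorphic. Put $\rho_\pi=\rho_\ell$. Any prime $p\nmid N$ differs from at least one of $\ell$ and $\ell'$. Hence $\rho_\pi$ is unramified at $p$, and $\det(I_n-\rho_\pi(\Frob_p)T)=H_p(T)$.

Finally, $\rho_\pi(c)$ is diagonalizable with eigenvalues $\pm1$ because $c^2=1$, and Proposition \ref{infinity} gives the assertion on $\pi_\infty$.
\end{proof}

\begin{cor}
Assumptions (1)--(4) imply Assumption (5).
\end{cor}

\begin{proof}
By Theorem \ref{main}, the $\alpha_i(p)$ are roots of unity. Hence $|\sigma(a_m(p))|\le\binom nm$ for all $\sigma$, $m$ and $p\nmid N$.
\end{proof}

\end{document}
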